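# Near-Optimal Approximate Cartesian Tree Matching with Substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a text of length $n$, a pattern of length $m$ and a threshold $k$, approximate Cartesian tree matching asks which fragments of the text can be given the Cartesian tree of the pattern by at most $k$ substitutions. Charalampopoulos, Ellert and Mohamed [STACS 2026] solved the problem in $O(n\sqrt m\,k^{2.5})$ time for $k\le m^{1/5}$ and in $O(nk^5)$ time for larger $k$. They left conditional lower bounds open.

We determine the complexity of the problem up to subpolynomial factors, assuming the Orthogonal Vectors Hypothesis. Let $r=n-m+1$ be the number of fragments. We give a deterministic algorithm that takes $O(n+rk\sqrt{\log k})$ time on integer strings, for every $k$. We then show that the term $rk$ cannot be improved polynomially, whatever the polynomial relation between the parameters, and even over six letters. The algorithm also compares two length-$m$ strings in $O(m+k\sqrt{\log k})$ time, in place of the $O(mk)$ time of Kim and Han [TCS 2025].

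## 1 Introduction

When a time series is searched for a recurring shape, the absolute values of its entries often do not matter. Cartesian tree matching, due to Park et al. [22], is one way of discarding them. The root of the Cartesian tree $\mathsf{CT}(S)$ of a string $S$ is the leftmost minimum of $S$. Its two subtrees are the Cartesian trees of the parts of $S$ before and after that position. Strings $X$ and $Y$ *CT-match*, written $X\approx Y$, if their trees are equal. The fragments of a text that CT-match a pattern can be found in linear time [22].

**Approximate Cartesian tree matching.** One faulty measurement can destroy a match. For strings of equal length, let $\mathsf{CHd}(X\leadsto Y)$ be the least number of substitutions in $X$ that yield a string CT-matching $Y$. Let $\mathsf{CHd}_k=\min\{k+1,\mathsf{CHd}\}$.

> **Approximate CT-Matching with Substitutions**
>
> **Input:** A text $T[1..n]$, a pattern $P[1..m]$, and an integer $k\ge1$.
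>
> **Output:** $\mathsf{CHd}_k(X\leadsto P)$ for each of the $r=n-m+1$ length-$m$ fragments $X$ of $T$.

Auvray et al. [3] treated a single difference in $O(nm)$ time. Kim and Han [18] gave a dynamic program that handles one fragment in $O(mk)$ time, and hence the whole text in $O(nmk)$ time. Charalampopoulos, Ellert and Mohamed [8] developed a theory of periodicity for Cartesian trees. With it they obtained $O(n\sqrt m\,k^{2.5})$ time for $k\le m^{1/5}$ and $O(nk^5)$ time for $k\ge m^{1/5}$. As directions for further work, they named a faster comparison of two strings and a conditional lower bound.

**Our contributions.** We address both directions, with bounds that match up to subpolynomial factors.

**Theorem 1.** *For every $k$, Approximate CT-Matching with Substitutions can be solved deterministically in $O(n+rk\sqrt{\log k})$ time if the characters are integers that fit in a machine word. If the characters can only be compared, it can be solved in $O(n+rk\log k)$ time.*

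This improves the bounds of [8, 18] by a factor $\Omega(\sqrt m)$ for all $k\le m$. For $r=1$, it compares two strings in $O(m+k\sqrt{\log k})$ time.

In the *Formula-Pair* problem [1], we are given two sets of $M$ Boolean vectors and a De Morgan formula $\varphi$. The question is whether $\varphi(a,b)$ holds for some $a$ in the first set and some $b$ in the second. *Orthogonal Vectors* (OV) is the case $\varphi=\bigwedge_{i=1}^{D}(\neg a_i\vee\neg b_i)$. We use the *OV Hypothesis* in a weak form: there is no $\varepsilon>0$ such that OV is solvable in $O(M^{2-\varepsilon})$ time for every dimension $D=M^{o(1)}$. The *Formula-Pair Hypothesis* says the same for formulas of size $M^{o(1)}$, and is weaker still.

**Theorem 2.** *Fix constants $\kappa,\mu,\rho,\varepsilon>0$ with $\kappa\le\mu<\kappa+\rho$. Consider instances with $k=N^{\kappa+o(1)}$, $m=N^{\mu+o(1)}$ and $r=N^{\rho+o(1)}$, where $N\to\infty$. Under the Formula-Pair Hypothesis, no algorithm decides in $O((rk)^{1-\varepsilon})$ time whether some fragment has distance at most $k$. Under the OV Hypothesis, this holds even if all characters lie in $\{0,\dots,5\}$.*

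In the excluded range $\mu\ge\kappa+\rho$, Theorem 1 already gives time $n^{1+o(1)}$. The OV Hypothesis is traditionally derived from the Strong Exponential Time Hypothesis [24]. We assume it directly, because a recent preprint [21] announces a refutation of the Exponential Time Hypothesis.

**Technical overview.** The distance of a fragment is the size of a maximum matching in a graph of *conflicts* between ancestors and descendants in $\mathsf{CT}(P)$. The algorithm has three stages.

1. *Finding the violated tree edges.* The difficulty is that an edge can join distant positions. We observe that two alignments at distance $\delta$ cannot both be consistent with an edge longer than $\delta$. Thus either there are few long edges, or few alignments survive. Balancing the two cases takes $O(n+rk)$ time and replaces the periodicity analysis of [8].
2. *Shrinking the graph.* Starting from the violated edges, we find a subgraph with $O(k)$ vertices and the same matching number.
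3. *Solving the small graph.* We simulate a greedy matching algorithm on packed strings. This takes linear time once a suitable wavelet tree is available.

The lower bound exploits the fact that two strings with the same Cartesian tree can have different distances to a third. We build a text whose blocks all CT-match but encode different vectors. Only a short prefix of the pattern can tell the blocks apart.

**Other related work.** Gawrychowski and Uznański [13] solved order-preserving matching with $k$ mismatches in $O(n(\log\log m+k\log\log k))$ time. We share their plan of filtering with a signature and then solving an instance of size $O(k)$. Ordinary matching with $k$ mismatches takes near-linear time up to $k=\sqrt m$ [14]. By Theorem 2, CT-matching has no such polynomial range.

Duels between alignments go back to Vishkin [23], and were applied to substring consistent equivalence relations in [16]. Our second stage uses crown reductions [9]. The third combines the blockwise computation of longest increasing subsequences [10] with word packing in the style of [4, 7]. Our gadgets use the normalisation idea of Backurs and Indyk [5] and the crossing construction for OR gates of Abboud and Bringmann [1].

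## 2 Preliminaries

We write $[i,j]$ for $\{i,\dots,j\}$, and $\log x$ for $\max\{1,\log_2x\}$. We assume $k\le m\le n$ and work on a word RAM with words of $\Omega(\log n)$ bits. A *shift* is an integer $s\in[0,r-1]$. Its fragment $T_s$ is given by $T_s[v]=T[s+v]$ for $v\in[1,m]$, and its *distance* is $\mathsf{CHd}(T_s\leadsto P)$.

The distance depends on what a substitution may write. In the *integer setting*, used by the dynamic program in [8], it may write any integer. In the *dense setting*, it may place a new value anywhere in the order of the alphabet. For example, making $[3,2,9,1,0]$ strictly decreasing costs two substitutions in the first setting and one in the second.

Our results hold in both settings. Replacing every character by $m$ times its rank leaves room for $m-1$ new values in each gap, and so turns dense distances into integer distances. For integer characters, multiplying by $m$ does the same. We therefore argue in the integer setting, and return to comparison-only alphabets in Section 4.4.

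### 2.1 Cartesian Trees

We identify the nodes of $\mathsf{CT}(P)$ with the positions $[1,m]$. Ancestors and descendants are always proper, and $I(v)$ consists of $v$ and its descendants. The *length* of an edge $\{u,v\}$ is $|u-v|$.

For a string $X$, let $\mathsf{psv}_X(v)$ be the largest $u<v$ with $X[u]\le X[v]$. Let $\mathsf{nsv}_X(v)$ be the smallest $u>v$ with $X[u]<X[v]$. Either may be undefined, and both functions are determined by $\mathsf{CT}(X)$.

A length-$m$ string $X$ *violates* the edge from $u$ to its child $v$ if $v$ is a left child and $X[v]\le X[u]$, or if $v$ is a right child and $X[v]<X[u]$. The following properties are immediate from the definition of the tree.

**Fact 3.**

- (a) Each $I(v)$ is an interval. Each non-empty interval $J$ contains a node $\mathsf{top}(J)$ that is an ancestor of all its other nodes.
- (b) If $u<v$ are joined by an edge, then every position strictly between them lies in the right subtree of $u$ and in the left subtree of $v$.
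- (c) The parent of a right child $v$ is $\mathsf{psv}_P(v)$. The parent of a left child $v$ is $\mathsf{nsv}_P(v)$.
- (d) $X\approx P$ if and only if $X$ violates no edge.

In $O(m)$ time we build the tree, the intervals $I(v)$, the post-order numbers, and a range-minimum structure that returns $\mathsf{top}(J)$ in constant time [6].

### 2.2 Algorithmic Tools

**Fact 4.** The following bounds are deterministic.

- (a) After linear-time preprocessing of two strings over a polynomial integer alphabet, the mismatches between any two equal-length fragments can be listed in constant time each [17, 19].
- (b) $N$ integers can be sorted in $O(N\log\log N)$ time [15].
- (c) A sequence of $N$ insert, meld, find-min and delete operations on priority queues with integer keys takes $O(N\log\log N)$ time [20]. With comparisons only, a deletion takes $O(\log N)$ amortised time and the other operations take $O(1)$ [11].
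- (d) Take a full binary tree with $N$ leaves and height $O(\log N)$, and any ordering of its leaves. For each internal node, form the bit string that tells, for the leaves below it in the given order, under which child each lies. These strings form a *wavelet tree*. They can all be computed, packed into words, in $O(N\sqrt{\log N})$ time [4].

## 3 Cartesian Conflicts

Fix a string $X$ of length $m$. Let $\lambda(v)$ be the number of edges to left children on the path from the root to $v$.

**Definition 5.** The *label* of $v$ is $y(v)=X[v]-\lambda(v)$. A *conflict* is a pair $(u,v)$ such that $u$ is an ancestor of $v$ and $y(u)>y(v)$. The bipartite *conflict graph* $B$ has an *upper* vertex $v^+$ and a *lower* vertex $v^-$ for each node $v$. It has an edge $u^+v^-$ for each conflict $(u,v)$.

A tree edge is violated exactly when its endpoints form a conflict. More generally, $(u,v)$ is a conflict whenever

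$$
\begin{aligned}
&v\text{ is in the left subtree of }u\text{ and }X[v]\le X[u],\quad\text{or}\\
&v\text{ is in the right subtree of }u\text{ and }X[v]<X[u].
\end{aligned}\tag{1}
$$

Write $\nu(G)$ for the size of a maximum matching in a graph $G$.

**Lemma 6.** *$\mathsf{CHd}(X\leadsto P)$ equals the least number of nodes that meet every conflict. It also equals $\nu(B)$.*

*Proof.* By Fact 3(d), a string CT-matches $P$ if and only if its labels never decrease from parent to child. Hence the positions left unchanged by a valid set of substitutions contain no conflict.

Conversely, let $S\ne\emptyset$ contain no conflict. Put $y'(v)=y(v)$ for $v\in S$. For any other $v$, let $y'(v)$ be the label of its nearest ancestor in $S$, or the smallest label in $S$ if there is no such ancestor. Then $y'$ never decreases from parent to child. So the string $X'[v]=y'(v)+\lambda(v)$ CT-matches $P$ and agrees with $X$ on $S$.

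Finally, the conflict relation is a strict partial order whose antichains are the conflict-free sets. By Dilworth's theorem in Fulkerson's form [12], a largest antichain has $m-\nu(B)$ elements. ∎

We will shrink $B$ by the following procedure. Let $G$ be a bipartite graph. Let $A_1$ and $Z$ be vertex sets on opposite sides such that all neighbours of $Z$ lie in $A_1$, and put $K=|A_1|$. While $A_i\ne\emptyset$, round $i$ does the following.

1. Set $q_i=\lceil2\sqrt{K/|A_i|}\rceil$. In any order, each vertex of $A_i$ *picks* $q_i$ neighbours in $Z$ that have never been picked, or all such neighbours if fewer remain. Let $Z_i$ be the set picked in this round.
2. Take a maximum matching $M_i$ of $G[A_i\cup Z_i]$.
3. Let $A_{i+1}$ consist of the vertices of $A_i$ that picked $q_i$ vertices in this round, all of them covered by $M_i$.

**Lemma 7.** *The procedure has $O(\log\log K)$ rounds, and $|A_i|+|Z_i|=O(K2^{-i/2})$. Deleting the never-picked vertices of $Z$ does not change $\nu(G)$.*

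*Proof.* The picks of distinct vertices are disjoint, so $q_i|A_{i+1}|\le|M_i|\le|A_i|$. Thus $t_i=K/|A_i|$ satisfies $t_1=1$ and $t_{i+1}\ge2t_i^{3/2}$. Since $t_i\le K$, there are $O(\log\log K)$ rounds. Also $|A_i|\le K2^{1-i}$ and $|Z_i|\le q_i|A_i|\le3\sqrt{K|A_i|}$.

Let $J_i\subseteq Z_i$ and $H_i\subseteq A_i$ be the vertices reachable in $G[A_i\cup Z_i]$ by $M_i$-alternating paths from the uncovered vertices of $Z_i$. Every neighbour of $J_i$ in $A_i$ lies in $H_i$. As there is no augmenting path, $M_i$ matches $H_i$ into $J_i$. The sets $J_i$ are disjoint, so $H=\bigcup_iH_i$ can be matched into $J=\bigcup_iJ_i$.

Consider $c\in A_j\setminus A_{j+1}$. Either $c$ has no unpicked neighbour in $Z$ after round $j$, or one of its picks is uncovered, in which case $c\in H_j$. It follows that all neighbours of never-picked vertices of $Z$ lie in $H$. The same holds for $z\in J_i$. A neighbour of $z$ in $A_i$ lies in $H_i$, and any other neighbour dropped out in an earlier round, while $z$ was still unpicked.

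Now take a maximum matching of $G$ and remove its at most $|H|$ edges incident to $H$. The remaining edges avoid $H$, $J$ and the never-picked vertices of $Z$. Adding a matching of $H$ into $J$ gives a maximum matching that uses no never-picked vertex of $Z$. ∎

## 4 Approximate CT-Matching with Substitutions

### 4.1 Analysing the Pattern

Let $d$ be the smallest positive integer such that at most $8k$ edges of $\mathsf{CT}(P)$ have length greater than $d$. Counting the edges of each length gives $d$ in $O(m)$ time.

**Lemma 8.** *In $O(m+rk)$ time we can compute a set of shifts, called candidates, that contains every shift of distance at most $k$ and in which any two shifts differ by at least $d$.*

*Proof.* If $d=1$, take all shifts. Otherwise, by the minimality of $d$, we can fix $8k+1$ edges of length at least $d$.

Consider shifts $s$ and $s'=s+\delta$ with $0<\delta<d$, and a fixed edge $\{u,v\}$ with $u<v$. Both $u+\delta$ and $v-\delta$ lie strictly between $u$ and $v$. Compare the two characters

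$$T_s[u+\delta]=T_{s'}[u]\qquad\text{and}\qquad T_s[v]=T_{s'}[v-\delta].$$

If the first is at most the second, then $(v,u+\delta)$ is a conflict for $T_s$, by Fact 3(b) and (1). Otherwise $(u,v-\delta)$ is a conflict for $T_{s'}$.

So at least $4k+1$ of the fixed edges produce conflicts for the same shift. A node is the left endpoint of at most two edges and the right endpoint of at most two. It therefore meets the conflicts produced for that shift by at most four edges. By Lemma 6, the shift has distance greater than $k$. This *duel* identifies a shift to discard in $O(k)$ time.

Scan the shifts from left to right, keeping a list. Append the current shift if the list is empty or its last entry is at least $d$ away. Otherwise run a duel with the last entry, and keep the survivor in that place. The entries stay at least $d$ apart, and each shift starts at most one duel. ∎

**Lemma 9.** *In $O(n+rk)$ total time we can process the candidates one by one. For each, we either establish that its distance exceeds $k$, or list all its violated edges, of which there are then at most $3k$.*

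*Proof.* Define the *signature* of a string $X$ by

$$\sigma_X[v]=\bigl(v-\mathsf{psv}_X(v),\ \mathsf{nsv}_X(v)-v\bigr),$$

where an entry is replaced by $0$ if it is undefined or exceeds $d$. The letter $\sigma_X[v]$ depends only on the characters within distance $d$ of $v$. We compute $\sigma_P$ and $\sigma_T$ in $O(n)$ time and preprocess them by Fact 4(a).

For a candidate $s$, call $v$ a *mismatch* if $\sigma_P[v]\ne\sigma_T[s+v]$. Suppose that at most $k$ substitutions turn $T_s$ into $X'\approx P$. Then $\sigma_{X'}=\sigma_P$. So every mismatch is among the first or last $d$ positions, or lies within distance $d$ of a substitution. There are at most $2d+k(2d+1)\le5kd$ such positions. We list the mismatches, and reject $s$ as soon as there are more than $5kd$.

Consider an edge of length at most $d$ from $u$ to a child $v$ that is not a mismatch. If $v$ is a right child, Fact 3(c) gives $\mathsf{psv}_T(s+v)=s+u$, so $T_s[u]\le T_s[v]$. If $v$ is a left child, it gives $\mathsf{nsv}_T(s+v)=s+u$, so $T_s[u]<T_s[v]$. In both cases the edge is not violated.

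It thus suffices to test the at most $8k$ longer edges and the parent edge of each mismatch. A node meets at most three edges, so we reject $s$ if more than $3k$ are violated. A candidate costs $O(\min\{m,kd\})$ time, and there are at most $1+r/d$ candidates. ∎

### 4.2 Small Conflict Graphs

From now on $X$ is the fragment of one candidate. Any label can be evaluated in constant time.

**Lemma 10.** *Let $U,V\subseteq[1,m]$ and $N=|U|+|V|$. In $O(N\sqrt{\log N})$ time we can compute the set of vertices covered by some maximum matching of $B[U^+\cup V^-]$.*

*Proof.* Sort $U\cup V$, and add $\mathsf{top}([a,b])$ for all consecutive elements $a<b$. The resulting set is closed under lowest common ancestors. It induces a binary tree, namely the Cartesian tree of the selected characters of $P$, which we build in linear time.

Call the nodes of $U$ upper and those of $V$ lower. Split a node of $U\cap V$ into a lower node and, directly beneath it, an upper node. Treat the nodes outside $U\cup V$ as upper nodes with label $-\infty$. Replace the labels by distinct *ranks*, giving upper nodes the smaller ranks among equal labels. By Fact 4(b), all this takes $O(N\log\log N)$ time.

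We now have a binary tree with $O(N)$ nodes. An upper node is adjacent in the graph to exactly its lower descendants of smaller rank. We use a greedy rule, which is the folklore extension of patience sorting to trees: process the upper nodes in any order in which descendants come first, and match each with its unmatched neighbour of largest rank, if there is one.

**Claim 11.** *The greedy rule yields a maximum matching.*

*Proof of the claim.* Let $u$ be the first upper node that has a neighbour, and let $v$ be its choice. By induction it suffices to find a maximum matching that contains $uv$. Take one that does not. If it leaves $u$ or $v$ uncovered, exchange one of its edges for $uv$.

Otherwise it contains edges $uv'$ and $u'v$. Both $u$ and $u'$ are ancestors of $v$, and $u'$ is not a descendant of $u$. Hence $u'$ is an ancestor of $u$, and so of $v'$. Moreover $\operatorname{rank}(v')<\operatorname{rank}(v)<\operatorname{rank}(u')$. So we may use $uv$ and $u'v'$ instead. ◁

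*Decomposing the tree.* For each internal node, call a child with the largest subtree *heavy* and the other child, if any, *light*. A *piece* is either a single node, or a segment of a heavy path together with the light subtrees of the nodes of that segment. The whole tree is a piece.

For a piece $Q$ with $|Q|\ge2$, let $x$ be the highest segment node such that the segment down to $x$, with its light subtrees, has more than $|Q|/2$ nodes. Split $Q$ into four parts, some possibly empty:

- $Q_1$, the segment below $x$ with its light subtrees;
- $Q_2$, the light subtree of $x$;
- $Q_3=\{x\}$;
- $Q_4$, the segment above $x$ with its light subtrees.

The non-empty parts are pieces, and we split them recursively. The parts $Q_1,Q_3,Q_4$ have at most $|Q|/2$ nodes each. The segment of $Q_2$ is a whole heavy path, so all four parts of $Q_2$ have at most $|Q_2|/2$ nodes. Sizes therefore halve at least every two levels, and the depth is $O(\log N)$.

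It follows that $O(N/2^i)$ pieces have size in $[2^i,2^{i+1})$. Binary search on subtree sizes finds $x$ in $O(\log|Q|)$ time, so the whole decomposition takes $O(N)$ time.

*Recursive simulation.* A call $\mathrm{Run}(Q,S)$ receives a piece $Q$ and an *input* $S$. The input is a set of lower nodes outside $Q$ that are descendants of the last segment node, or of the only node if $|Q|=1$. The call applies the greedy rule to the upper nodes of $Q$, with the lower nodes of $Q\cup S$ available. It reports which nodes of $Q\cup S$ become matched. Each upper node of $Q$ is an ancestor of all of $S$ or of none of it.

The call handles its non-empty parts in the order $Q_1,Q_2,Q_3,Q_4$. Their inputs are, respectively:

- the set $S$;
- the empty set;
- the unmatched lower nodes of $S\cup Q_1\cup Q_2$;
- the unmatched lower nodes of $S\cup Q_1\cup Q_2\cup Q_3$.

Descendants are processed first, so running the whole tree with empty input carries out the greedy rule.

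Before each call $\mathrm{Run}(Q,S)$ we *prune* its input. Scan $Q\cup S$ by decreasing rank, with a counter that starts at $0$. At an upper node of $Q$, increment the counter. At a node of $S$, keep the node and decrement the counter if the counter is positive, and drop the node otherwise. At most $|Q|$ nodes are kept.

**Claim 12.** *The greedy rule on $(Q,S)$ never matches a dropped node. Hence pruning changes none of its choices.*

*Proof of the claim.* Suppose that $u$ chooses $v\in S$. Let $t$ be the smallest rank above $\operatorname{rank}(v)$ of a node of $S$ that is unmatched at this moment, or $\infty$ if there is none. By the choice of $v$, we have $\operatorname{rank}(v)<\operatorname{rank}(u)<t$.

Every node of $S$ with rank strictly between $\operatorname{rank}(v)$ and $t$ has already been matched. Its partner also has rank in this range, since a partner of rank above $t$ would have preferred the node of rank $t$. Counting $u$ as well, the range contains more upper nodes of $Q$ than nodes of $S$. So the counter is positive when the scan reaches $v$, and $v$ is kept. ◁

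*Packed implementation.* We never list the nodes of a call explicitly. Its argument is a string with one letter for each node of $Q\cup S$, in order of decreasing rank. The letter says whether the node is upper, lower in $Q$, or input. The call returns one flag per letter. Both strings have length at most $2|Q|$, so a call with $|Q|=1$ takes constant time.

The *routing string* of $Q$ lists, for the nodes of $Q$ by decreasing rank, the index of the part containing each. Replace every split by at most three binary splits, and apply Fact 4(d) to the resulting tree with its leaves ordered by decreasing rank. This takes $O(N\sqrt{\log N})$ time. Each routing string is then an interleaving of at most three of the resulting bit strings.

A call consists of its recursive calls and a constant number of left-to-right passes:

- The first passes assemble the routing string and merge it with the argument. This gives a working string whose letters record type, part and flag.
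- For each part, one pass selects the nodes of the part and its pruned input. It writes the argument of the recursive call and marks the selected letters.
- After that recursive call, one pass copies the returned flags to the marked letters.
- A last pass outputs the flags.

Each pass is a finite-state procedure over a constant alphabet with at most one counter. A step reads and writes $O(1)$ letters, may test the counter for zero, and changes it by at most one. The effect of $b$ consecutive steps depends only on the state, the next $O(b)$ letters of each string being read, and the minimum of $b$ and the counter.

For $b=\lceil c\log N\rceil$ with a small constant $c>0$, we tabulate these effects in $O(N)$ time. A pass then takes $O(1+|Q|/\log N)$ time. There are $O(N)$ pieces, of total size $O(N\log N)$, so all calls together take $O(N)$ time. ∎

### 4.3 Verifying a Candidate

To explore the conflict graph without reading all of $X$, we use *sweeps*. A sweep visits some of the nodes of $\mathsf{CT}(P)$ in post-order and maintains a set $R$, initially empty. While visiting $u$, it may repeatedly *query* a node of minimum label among the descendants of $u$ outside $R$, provided that these descendants contain no conflict. It may *extract* the returned node by adding it to $R$. At the end of the visit, it may add $u$ to $R$.

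**Lemma 13.** *A sweep with $N$ visits and queries can be implemented with $O(N)$ priority-queue operations and $O(N)$ further time. There is one deletion per extraction.*

*Proof.* Keep a stack of the visited nodes that have no visited ancestor yet. For each such node $w$, a priority queue holds a partition of $I(w)\setminus R$ into intervals. An interval $J$ has key $y(\mathsf{top}(J))$.

When $u$ is visited, its descendants on the stack form the top of the stack. Pop them and meld their queues. If $j$ nodes were popped, the part of $I(u)\setminus\{u\}$ outside their subtrees consists of at most $j+2$ intervals and is disjoint from $R$. Insert these intervals.

In a conflict-free interval $J$, the node $\mathsf{top}(J)$ has the minimum label, by Fact 3(a). A query is therefore one find-min. An extraction deletes $J$ and inserts the at most two intervals of $J\setminus\{\mathsf{top}(J)\}$. At the end of the visit, insert $\{u\}$ unless $u$ is added to $R$, and push $u$. Each node is popped at most once. ∎

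**Lemma 14.** *Given the at most $3k$ violated edges, in $O(k\log\log k)$ time we can either establish that the distance exceeds $k$, or find a set $C$ of at most $2k$ nodes that meets every conflict.*

*Proof.* Consider the following process, which starts with $C=\emptyset$ and goes through all nodes in post-order. At $u$, take a descendant $v\notin C$ of minimum label. If $v$ exists and $y(v)<y(u)$, add both $u$ and $v$ to $C$.

By induction, $I(u)\setminus C$ contains no conflict after the turn of $u$. The added pairs are disjoint conflicts, so we may stop and reject when there are $k+1$ of them.

Suppose that no edge from $u$ to a child is violated, and that no child of $u$ was added at its own turn. Then, at the turn of $u$, each child $w$ is outside $C$ and has the minimum label in $I(w)\setminus C$. Also $y(w)\ge y(u)$. So nothing happens at $u$.

We therefore need to visit only the parent endpoints of violated edges and the parents of nodes added at their own turn. There are $O(k)$ such nodes, and a priority queue keyed by post-order number supplies them in order. The process is a sweep with $R=C$, so Lemma 13 and Fact 4(c) give the time bound. ∎

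**Lemma 15.** *Given the at most $3k$ violated edges, $\mathsf{CHd}_k(X\leadsto P)$ can be computed in $O(k\sqrt{\log k})$ time.*

*Proof.* Compute $C$ by Lemma 14, and let $F=[1,m]\setminus C$. The set $F$ contains no conflict. So all neighbours of $F^-$ lie in $C^+$, and all neighbours of $F^+$ lie in $C^-$.

Apply Lemma 7 to $B$ with $(A_1,Z)=(C^+,F^-)$. Apply it again to the remaining graph with $(A_1,Z)=(C^-,F^+)$. What is left is an induced subgraph with $O(k)$ vertices and the same matching number. Lemma 10 finds this number, which is the distance by Lemma 6.

It remains to implement the rounds. The procedure needs only the set of vertices covered by $M_i$, which Lemma 10 provides. The sizes $|A_i|+|Z_i|$ are bounded by a geometric sequence, so these calls take $O(k\sqrt{\log k})$ time in total.

In the first application, one sweep makes all the picks of a round. It visits $C$ and the nodes picked in earlier rounds, and adds each to $R$ at the end of its visit. During the visit to $u$, the descendants of $u$ outside $R$ are thus exactly its unpicked descendants in $F$, and they contain no conflict. If $u^+\in A_i$, we extract a minimum-label descendant up to $q_i$ times, as long as its label is below $y(u)$. A sweep has $O(k)$ visits and queries. Including the sorting by post-order, the $O(\log\log k)$ rounds take $O(k(\log\log k)^2)$ time.

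In the second application, we use that the labels of $F$ never decrease along a root-to-leaf path. So $v^-$ has an unpicked neighbour in $F^+$ if and only if the nearest unpicked ancestor of $v$ in $F$ exists and has a label above $y(v)$. In that case we pick this ancestor.

We find such ancestors by union–find. Every node that is in $C$ or is picked in this application is united with its parent, the root having a dummy parent. Each set stores its highest node. The arrays are allocated once for the whole algorithm, and the touched entries are reset after each candidate. The $O(k)$ operations take $O(k\log\log k)$ time. ∎

### 4.4 Wrap-Up

*Proof of Theorem 1.* Apply Lemmas 8 and 9, and output $k+1$ for every discarded shift. Apply Lemma 15 to each of the at most $\lceil r/d\rceil$ remaining candidates. The total time is

$$O\bigl(n+rk+\lceil r/d\rceil\,k\sqrt{\log k}\bigr)\subseteq O\bigl(n+rk\sqrt{\log k}\bigr).\tag{2}$$

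Now suppose that characters can only be compared, so that we are in the dense setting. The labels $m\cdot\operatorname{rank}(X[v])-\lambda(v)$ are ordered like the pairs $(X[v],-\lambda(v))$ under the lexicographic order. We use these pairs and never compute the ranks.

Lemmas 8 and 9 access characters only through comparisons. Sorting labels raises the bound of Lemma 10 to $O(N\log N)$. The sweeps for one candidate make $O(k)$ deletions and $O(k\log\log k)$ other queue operations, which take $O(k\log k)$ time by Fact 4(c). So each candidate is verified in $O(k\log k)$ time. ∎

## 5 The Lower Bound

**Definition 16.** A *gadget* of length $L$ and cost $c\in[2,L]$ for a predicate $f(a,b)\in\{0,1\}$ consists of length-$L$ strings $G(a)$ and $H(b)$ of positive integers with two properties:

- All the strings $H(b)$ CT-match one another.
- $\mathsf{CHd}(H(b)\leadsto G(a))=c-f(a,b)$ in both settings, and this cost can be attained by writing positive integers.

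**Lemma 17.** *Orthogonality in dimension $D$ has a gadget of length $7D-1$ over $\{1,\dots,5\}$.*

*Proof.* Let $\ell=3D-1$, and put

$$g(0)=2\,3\,4,\qquad g(1)=2\,4\,3,\qquad h(0)=3\,2\,4,\qquad h(1)=4\,2\,3.$$

With exponents denoting repetition, define

$$G(a)=1^{\ell}\,g(a_1)\,1\,g(a_2)\,1\cdots g(a_D)\,1,\qquad H(b)=5^{\ell}\,h(b_1)\,1\,h(b_2)\,1\cdots h(b_D)\,1.$$

Both $h(0)$ and $h(1)$ have their minimum in the middle and lie strictly between $1$ and $5$. So $\mathsf{CT}(H(b))$ does not depend on $b$.

In $\mathsf{CT}(G(a))$, the ones form the right spine, and each triple is the left subtree of the next one. A triple $x_1x_2x_3$ CT-matches $g(0)$ if and only if $x_1\le x_2\le x_3$. It CT-matches $g(1)$ if and only if $x_1\le x_3<x_2$.

In no case does $h(b_i)$ CT-match $g(a_i)$. If $a_i=b_i=1$, no two of its characters can be kept. In the other cases one substitution suffices: write $2$ in the first place if $a_i=0$, and write $5$ in the middle if $(a_i,b_i)=(1,0)$.

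A solution that keeps one of the first $\ell$ characters of $H(b)$ must change the last $4D$ characters, since they are smaller descendants of it. Cost $4D$ is attained by copying these characters from $G(a)$ and adding $4$ to each.

A solution that keeps none of the first $\ell$ characters costs at least $\ell+D+\langle a,b\rangle$. If $\langle a,b\rangle=0$, this bound is attained by writing $1^\ell$ and repairing each triple. So the distance is $4D-1$ for orthogonal vectors and $4D$ otherwise. ∎

**Lemma 18.** *A De Morgan formula $\varphi(a,b)$ with $t$ leaves has a gadget of length $O(t^2)$.*

*Proof.* For each subformula $\psi$ we build a sequence $E_\psi$ of *cells*. A cell has a side, $\mathsf L$ or $\mathsf R$, and a value. The values form a permutation. We maintain three properties.

1. The number of cells on each side is fixed, and the sequence of sides depends only on $a$.
2. The sequence of values on each side depends only on $b$. The relative order of the values within one side is fixed.
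3. The longest increasing subsequence of values has length $\ell_\psi+\psi(a,b)$, where $\ell_\psi\ge1$ is fixed.

A true literal is $(\mathsf L,1)(\mathsf R,2)$. A false literal on $a$ is $(\mathsf R,2)(\mathsf L,1)$, and a false literal on $b$ is $(\mathsf L,2)(\mathsf R,1)$. Here $\ell_\psi=1$.

Let $E\oplus E'$ be the concatenation with the values of $E'$ shifted above those of $E$. Let $E\ominus E'$ be the concatenation with the values of $E$ shifted above those of $E'$. The first operation adds the lengths of the longest increasing subsequences, and the second takes their maximum. Both preserve properties 1 and 2.

Let $\mathrm{Inc}_j$ consist of $j$ increasing $\mathsf L$-cells. For subformulas with sequences $E_1,E_2$ and constants $\ell_1,\ell_2$, use

$$
\begin{aligned}
\text{AND:}&\quad(E_1\oplus E_2)\ominus\mathrm{Inc}_{\ell_1+\ell_2+1},&&\ell_\psi=\ell_1+\ell_2+1;\\
\text{OR:}&\quad(E_1\oplus\mathrm{Inc}_{\ell_2})\ominus(E_2\oplus\mathrm{Inc}_{\ell_1}),&&\ell_\psi=\ell_1+\ell_2.
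\end{aligned}
$$

Property 3 follows. Since $\ell_\psi<2t$, each gate adds $O(t)$ cells.

Let $E=E_\varphi\ominus\mathrm{Inc}_1$, and let $L=O(t^2)$ be its length. The extra cell does not change the length of the longest increasing subsequence. Lay out the $\mathsf L$-cells in order, followed by the $\mathsf R$-cells in reverse order. At the position of each cell, $G(a)$ holds the index of the cell in $E$, and $H(b)$ holds $L$ times its value. By properties 1 and 2, these strings depend only on $a$ and only on $b$, respectively.

The extra cell is the minimum of $H(b)$ and separates the two sides. So $\mathsf{CT}(H(b))$ is fixed, by property 2.

The tree $\mathsf{CT}(G(a))$ is a path that visits the cells in the order of $E$. As $0\le\lambda<L$, the conflicts in either setting are exactly the inversions of $E$. By Lemma 6, the distance is $(L-\ell_\varphi)-\varphi(a,b)$. All labels are positive, so the construction in that lemma writes positive integers. ∎

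**Lemma 19.** *Suppose that $f$ has a gadget of length $L$ and cost $c$. Let $a_0,\dots,a_{\alpha-1}$ and $b_0,\dots,b_{\beta-1}$ be vectors, and let $\gamma\ge\alpha$. For some $W=\Theta(L^3)$, there is an instance with*

$$k=\alpha c-1,\qquad m=\gamma W,\qquad r=(\beta-1)W+1$$

*in which some shift has distance at most $k$ if and only if $f(a_i,b_j)=1$ for some $i,j$. The instance uses only $0$, $1$ and the characters of the gadget, and can be built in linear time from the gadget strings.*

*Proof.* Put $p=2L+1$ and $\mathcal D=\{2(i+2pi^2):i\in[1,p]\}$. The non-zero differences of elements of $\mathcal D$ are distinct. Indeed, the number $(i-j)+2p(i^2-j^2)$ determines $i-j$ through its residue modulo $2p$, and then determines $i+j$.

Let $Y$ be the binary string of length $2\max\mathcal D$ with ones exactly at the positions in $\mathcal D$. For a gadget string $S$, define the block $\langle S\rangle=Y\,S\,0$, of length $W=2\max\mathcal D+L+1$. The non-zero differences of $\mathcal D$ remain distinct modulo $W$. Define

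$$P=\langle G(a_0)\rangle\cdots\langle G(a_{\alpha-1})\rangle\,\langle H(b_0)\rangle^{\gamma-\alpha},\qquad T=\prod_{j=0}^{\gamma+\beta-2}\langle H(b_{j\bmod\beta})\rangle.$$

*Shifts not divisible by $W$.* Each block of $P$ has $p$ disjoint pairs of positions $(x,x+1)$ that read $1\,0$ within $Y$. Any string that CT-matches $P$ strictly decreases on each of these pairs.

The $p$ positions $x$ are aligned with text positions that have distinct residues modulo $W$. At most one of these residues lies in $\mathcal D$, and at most $L$ belong to a gadget. So at least $L$ of the positions $x$ face a zero, and each such pair needs a substitution. The distance is at least $\gamma L>k$.

*Shifts $s=jW$ with $j\in[0,\beta-1]$.* Corresponding fragments of CT-matching strings CT-match [22]. So the distance is at least the sum of the distances between the aligned gadget strings.

Conversely, repair each gadget string optimally using positive integers. The resulting string has its zeros where $P$ does. In both strings, the zeros form the right spine, and the maximal zero-free fragments are its left subtrees. These fragments CT-match pairwise, so the whole strings do.

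The last $\gamma-\alpha$ blocks cost nothing, because all the strings $H(b)$ CT-match. Hence the distance is exactly

$$\alpha c-\sum_{i=0}^{\alpha-1}f\bigl(a_i,\,b_{(i+j)\bmod\beta}\bigr).$$

Every pair of vectors appears in this sum for some $j$, which proves the lemma. ∎

*Proof of Theorem 2.* Take an instance of Formula-Pair or OV with two sets of size $M$. Lemma 18 or Lemma 17 gives a gadget of length $M^{o(1)}$, whose strings are computable in $M^{o(1)}$ time each. Set

$$N=M^{1/\max\{\kappa,\rho\}},\qquad\alpha=\lceil N^\kappa\rceil,\qquad\beta=\lceil N^\rho\rceil,\qquad\gamma=\lceil N^\mu\rceil.$$

Split the two sets into groups of sizes $\alpha$ and $\beta$, repeating vectors to fill the last groups. Apply Lemma 19 to each of the $O(M^2/N^{\kappa+\rho})$ pairs of groups.

Each resulting instance has the parameters stated in the theorem and is built in $N^{\max\{\mu,\rho\}+o(1)}$ time. The assumed algorithm solves it in $N^{(\kappa+\rho)(1-\varepsilon)+o(1)}$ time. Both exponents are smaller than $\kappa+\rho$ by a positive constant. The total time is therefore $O(M^{2-\varepsilon'})$ for some $\varepsilon'>0$ that depends only on $\kappa,\mu,\rho,\varepsilon$. This contradicts the respective hypothesis. With Lemma 17, all characters lie in $\{0,\dots,5\}$. ∎

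**Remark 20.** The reduction also limits polylogarithmic improvements. Take a polynomial-size formula on $t$ variables, and let the $a_i$ and $b_j$ list the assignments to the two halves of its variables. Lemmas 18 and 19 give one instance with $n,k\le2^{t/2}t^{O(1)}$. So algorithms with running time $O(nk/\log^cn)$ for every constant $c$ would decide satisfiability in $O(2^t/t^c)$ time for every constant $c$. This is known to imply new circuit lower bounds [2].

## 6 Conclusions and Open Problems

Under the OV Hypothesis, the complexity of Approximate CT-Matching with Substitutions is $n+(n-m+1)k$ up to subpolynomial factors. The upper bound is unconditional and covers every $k$.

We have not obtained $O(nk)$ time for all patterns. By (2), we do obtain it whenever $d\ge\sqrt{\log k}$. In the remaining case, the factor $\sqrt{\log k}$ comes only from the construction of wavelet trees. All other steps of a verification take $O(k(\log\log k)^2)$ time.

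Two further questions remain. Our hard instances depend on distinguishing distance $k$ from distance $k+1$, so they do not exclude near-linear-time approximation of all distances. They also use six letters, and we do not know the smallest alphabet for which the lower bound holds.
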